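\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pa}[1]{\left(#1\right)}

\title[Optimal Entropy Decay in Fokker-Planck Equations]{On the Optimal Entropy Decay in Degenerate and Defective Fokker-Planck Equations}
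\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the entropy decay estimate for Fokker-Planck equations with linear drift: for every admissible entropy, and at every time, it is the squared norm of the propagator of the drift ODE. We then drop admissibility and give a necessary and sufficient condition for a convex entropy to decay uniformly at this rate, or at a given power of it when moments of the initial datum agree with those of the equilibrium. In particular, matching the moments of order less than $k$ raises the rate to the power $k$ for every $p$-entropy with $1<p<\infty$, and gains nothing for the Boltzmann entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
A Fokker-Planck equation with linear drift governs the law of an Ornstein-Uhlenbeck process. It is the simplest model that contains two standard obstacles to the entropy method: the diffusion may act only in some directions, and the drift may have Jordan blocks. The order of decay of the classical entropies is known for these equations. We address two finer questions. What is the best constant in the decay estimate at a given time? And exactly which entropies obey such an estimate?

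\subsection{The Equation and its Entropies}
We study
\begin{equation}\label{eq:FP}
\partial_t f=\operatorname{div}\pa{\D\nabla f+\C xf},\qquad t>0,\ x\in\R^d,
\end{equation}
for constant real matrices $\D$ and $\C$, under the usual hypotheses:
\begin{enumerate}
\item[(A)] $\D\neq0$ is symmetric and positive semidefinite.
\item[(B)] The number $\mu:=\min\{\operatorname{Re}\lambda \mid \lambda\text{ is an eigenvalue of }\C\}$ is positive.
\item[(C)] The only $\C^T$-invariant subspace of $\operatorname{Ker}\D$ is $\{0\}$.
\end{enumerate}
The equilibrium $f_\infty$ of unit mass is then the centred Gaussian whose covariance $\K$ solves $2\D=\C\K+\K\C^T$, see \cite{AE}. The substitution $x\mapsto\K^{-1/2}x$ preserves the form of the equation and all the entropies below. We therefore assume throughout that $\K=\II$, that is, $2\D=\C+\C^T$. We set
\[
h(t):=\norm{e^{-\C t}},
\]
where $\norm{\cdot}$ is the Euclidean operator norm. In the original variables $h(t)=\norm{\K^{-1/2}e^{-\C t}\K^{1/2}}$. Let $n+1$ be the size of the largest Jordan block of $\C$ whose eigenvalue has real part $\mu$. The Jordan form shows that
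\begin{equation}\label{eq:h}
h(t)^2\asymp\pa{1+t^{2n}}e^{-2\mu t},\qquad t\ge0,
\end{equation}
where $\asymp$ means that the quotient lies between two positive constants.

\begin{definition}\label{def:entropy}
A \emph{generating function} is a continuous convex function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(y)\asymp(y-1)^2$ in a neighbourhood of $y=1$. Its \emph{relative entropy} is
\[
e_\psi(f|f_\infty):=\int_{\R^d}\psi\pa{\frac{f}{f_\infty}}f_\infty\,dx .
\]
We call $\psi$ \emph{admissible} if, on $(0,\infty)$, it is $C^4$ and satisfies $\psi''>0$ and
\begin{equation}\label{eq:adm}
(\psi''')^2\le\tfrac12\psi''\psi''''.
\end{equation}
\end{definition}

Condition \eqref{eq:adm} says that $1/\psi''$ is concave. The main examples are
\[
\psi_p(y):=\frac{y^p-p(y-1)-1}{p(p-1)}\quad(p>0,\ p\ne1),\qquad \psi_1(y):=y\log y-y+1,
\]
with entropies $e_p$. They are admissible precisely for $1\le p\le2$.

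\begin{definition}
For $k\in\N$, let $\PP_k$ be the set of probability densities whose moments of order less than $k$ exist and equal those of $f_\infty$. Thus $\PP_1$ contains all probability densities. The \emph{optimal decay constant} is
\[
\eta_{\psi,k}(t):=\sup\left\{\frac{e_\psi(f(t)|f_\infty)}{e_\psi(f_0|f_\infty)}\ \Big|\ f_0\in\PP_k,\ 0<e_\psi(f_0|f_\infty)<\infty\right\},
\]
where $f(t)$ solves \eqref{eq:FP} with initial datum $f_0$.
\end{definition}

For admissible entropies, Arnold and Erb \cite{AE} proved exponential decay with the rate $2\mu$, up to an arbitrarily small loss when $n>0$. Arnold, Einav and W\"ohrer replaced this loss by a polynomial.

\begin{theorem}[{\cite[Theorem 1.4]{AEW18}}]\label{thm:AEW}
Let $n>0$, and let $\bar n\geq n$ be the largest difference between the algebraic and geometric multiplicities of an eigenvalue of $\C$ with real part $\mu$. For $1<p\le2$ there is $c_p$ such that, for all $f_0\in\PP_1$ and $t\ge0$,
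\[
e_p(f(t)|f_\infty)\le c_p\pa{1+t^{2\bar n}}e^{-2\mu t}\cdot
\begin{cases}
e_2(f_0|f_\infty),&p=2,\\
\pa{p(p-1)e_p(f_0|f_\infty)+1}^{2/p},&1<p<2.
\end{cases}
\]
\end{theorem}

Monmarch\'e \cite{Mon} obtained, by a generalised $\Gamma$ calculus in the admissible setting, a bound of the order \eqref{eq:h} that is linear in the initial entropy. Another approach, for non-degenerate $\D$, is in \cite{AEW22}. These works do not identify the best constant. For the quadratic entropy it was found by Gadat and Miclo \cite{GM} for the kinetic equation, and by Arnold, Schmeiser and Signorello \cite{ASS} in general: it equals $h(t)^2$, and $h(t)^{2k}$ on $\PP_k$.

Less is known for non-quadratic entropies when $k\ge2$. For $\C=\D=\II$ and $1<p<2$, Bartier, Blanchet, Dolbeault and Escobedo \cite{BBDE} proved that $\eta_{\psi_p,k}(t)\le e^{-2\lambda t}$ with an explicit $\lambda<k$, which tends to $1$ as $p\to1$. For bounded $f_0/f_\infty$, and also for $p=1$, they obtained rates that depend on the bound.

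\subsection{Main Results}
Our first theorem gives the best constant.

\begin{theorem}\label{thm:exact}
Assume Conditions (A)-(C), let $\psi$ be a generating function, and let $t>0$.
\begin{enumerate}[(i)]
\item $\eta_{\psi,1}(t)$ depends on the equation only through $h(t)$. It equals the optimal decay constant of the one-dimensional equation $\partial_\tau f=\partial_x(\partial_xf+xf)$ at time $\tau=-\log h(t)$.
\item If $\psi$ is admissible, then for all $f_0\in\PP_1$
\[
e_\psi(f(t)|f_\infty)\le\norm{e^{-\C t}}^2\,e_\psi(f_0|f_\infty),
\]
and the constant is optimal: $\eta_{\psi,1}(t)=h(t)^2$.
\item If $\psi$ is $C^4$ near $1$ and \eqref{eq:adm} fails at $y=1$, then $\eta_{\psi,1}(t)>h(t)^2$.
\end{enumerate}
\end{theorem}

Admissibility thus matters for the constant. The rate, in contrast, depends only on how $\psi$ grows at infinity. Set
\[
\Theta(s):=e^{-s}\psi(e^s),\qquad s\ge0 .
\]
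For $\beta>0$, we say that $\psi$ satisfies $(G_\beta)$ if there is $K\geq 1$ with
\begin{equation}\label{eq:G}
\frac{\Theta(s_1)}{s_1^\beta}\le K\,\frac{\Theta(s_2)}{s_2^\beta}\qquad\text{for all }1\le s_1\le s_2 .
\end{equation}
In other words, $\psi(y)/(y\log^\beta y)$ is increasing on $[e,\infty)$ up to a constant factor. We say that $\psi$ satisfies $(G'_\beta)$ if \eqref{eq:G} holds for those pairs that also have $s_2\le e^{s_1}$.

\begin{theorem}\label{thm:main}
Assume Conditions (A)-(C). Let $\psi$ be a generating function, $k\in\N$ and $\beta>0$. The following are equivalent:
\begin{enumerate}[(a)]
\item There is $c>0$ such that, for all $f_0\in\PP_k$ and $t\ge0$,
\[
e_\psi(f(t)|f_\infty)\le c\left[\pa{1+t^{2n}}e^{-2\mu t}\right]^\beta e_\psi(f_0|f_\infty).
\]
\item $\beta\le k$, and $\psi$ satisfies $(G_\beta)$ if $k\le2$, or $(G'_\beta)$ if $k\ge3$.
\end{enumerate}
Moreover, if $\beta\le k$ and $(G_\beta)$ holds, then $\eta_{\psi,k}(t)\le c_{\psi,\beta}\,h(t)^{2\beta}$ with a constant that does not depend on $d$, $\C$ or $\D$.
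\end{theorem}

The case $k=\beta=1$ describes all the entropies that decay uniformly at the rate \eqref{eq:h}. For the standard examples we obtain the following.

\begin{corollary}\label{cor:p}
Assume Conditions (A)-(C), and let $k\in\N$ and $t>0$.
\begin{enumerate}[(i)]
\item If $0<p<1$, then $\eta_{\psi_p,k}(t)=1$.
\item For the Boltzmann entropy, $\eta_{\psi_1,k}(t)=h(t)^2$, whatever the value of $k$.
\item If $1<p<\infty$, then $h(t)^{2k}\le\eta_{\psi_p,k}(t)\le c_{p,k}\,h(t)^{2k}$, where $c_{p,k}$ depends only on $p$ and $k$. Here $\eta_{\psi_p,1}(t)=h(t)^2$ if and only if $p\le2$.
\item If $\psi(y)\asymp y\log^\alpha y$ for large $y$, with $\alpha>0$, then $\eta_{\psi,k}(t)\asymp h(t)^{2\min(\alpha,k)}$.
\end{enumerate}
\end{corollary}

In (iii) we have no closed formula for the constant when $p>2$, or when $p<2$ and $k\ge2$.

Theorem \ref{thm:exact} is a short consequence of classical tools. The solution operator is the second quantisation of $e^{-\C t}$, see \cite{CMG,ASS}. As in Nelson's theory of hypercontractivity \cite{Ne}, it factors through the symmetric Ornstein-Uhlenbeck semigroup, to which the Bakry-\'Emery method \cite{BE} and Borell's rearrangement inequality \cite{Bo} apply. The main work lies in Theorem \ref{thm:main}, where the convexity behind the Bakry-\'Emery method is unavailable. We split the entropy into a part of linear growth, which we estimate by duality, and a tail, which we estimate one level at a time by Gaussian concentration.

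In \S\ref{sec:FP} we collect known facts and reduce the problem to the symmetric semigroup. Theorem \ref{thm:exact} is proved in \S\ref{sec:exact}. The sufficiency of the growth conditions is shown in \S\ref{sec:upper}, and their necessity in \S\ref{sec:lower}, where the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:p} are completed. The Fisher information is treated in \S\ref{sec:fisher}.

\section{The Fokker-Planck Equation and Mehler's Formula}\label{sec:FP}

We write $\gamma$ for the standard Gaussian measure in any dimension, and $\norm{\cdot}_q$ for the norm of $L^q(\gamma)$. It is convenient to work with $g=f/f_\infty$, so we put
\[
E_\psi(g):=\int\psi(g)\,d\gamma,\qquad \GG_k:=\{f/f_\infty\mid f\in\PP_k\}.
\]
A generating function has $\psi(1)=\psi'(1)=0$. Hence, with $d\psi'$ the measure $\psi''$,
\begin{equation}\label{eq:rep}
\psi(y)=\int_{(0,1)}(\lambda-y)_+\,d\psi'(\lambda)+\int_{(1,\infty)}(y-\lambda)_+\,d\psi'(\lambda).
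\end{equation}
Since $\psi(y)/(y-1)$ and $(y-1)/y$ are positive and non-decreasing for $y>1$, the function $\Theta$ is positive and non-decreasing on $(0,\infty)$.

The solution $f(t)$ of \eqref{eq:FP} is the density of $e^{-\C t}Y+\W(t)^{1/2}V$. Here $Y$ has density $f_0$, $V$ is an independent standard Gaussian vector, and
\[
\W(t)=2\int_0^te^{-\C s}\D e^{-\C^Ts}\,ds
\]
is positive definite for $t>0$ (see \cite{AE} and \cite[\S4]{AEW18}). As $2\D=\C+\C^T$, we have $\W(t)=\II-e^{-\C t}e^{-\C^Tt}$. Thus $0<h(t)<1$ for $t>0$, and by continuity $h$ takes every value in $(0,1)$.

For a matrix $\A$ with $\norm{\A}\le1$ define
\[
T_\A g(x):=\int g\pa{\A^Tx+(\II-\A^T\A)^{1/2}z}d\gamma(z),\qquad T_\rho:=T_{\rho\II}.
\]

\begin{lemma}\label{lem:T}
We have $f(t)/f_\infty=T_{e^{-\C t}}(f_0/f_\infty)$. Moreover, $T_\A T_\B=T_{\A\B}$, $T_\A$ preserves integrals with respect to $\gamma$, and $E_\psi(T_\A g)\le E_\psi(g)$.
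\end{lemma}

\begin{proof}
Let $Y,V$ be independent standard Gaussian vectors and $X=\A Y+(\II-\A\A^T)^{1/2}V$. Then $X$ is standard Gaussian. Given $X=x$, the vector $Y$ is Gaussian with mean $\A^Tx$ and covariance $\II-\A^T\A$. So $\mathbb E[\phi(X)g(Y)]=\int\phi\,T_\A g\,d\gamma$ for bounded $\phi$. This gives the formula for $f(t)$ and the preservation of integrals. The entropy bound follows by Jensen's inequality. The composition rule follows from $\B^T(\II-\A^T\A)\B+\II-\B^T\B=\II-(\A\B)^T\A\B$.
\end{proof}

The operators $T_{e^{-\tau}}$ form the symmetric Ornstein-Uhlenbeck semigroup. We use the following classical results; for the first three see, for instance, \cite{BGL}.

\begin{theorem}\label{thm:facts}
Let $0<\rho<1$.
\begin{enumerate}[(i)]
\item \emph{(Mehler)} Let $H_\alpha$ be the orthonormal Hermite polynomials, and let $\phi_j$ be the projection of $\phi\in L^2(\gamma)$ onto those of degree $j$. Then $T_\rho\phi=\sum_j\rho^j\phi_j$. The functions $K_j:=\sum_{|\alpha|=j}H_\alpha^2$ satisfy
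\[
\sum_{j\ge0}z^jK_j(x)=(1-z^2)^{-d/2}\exp\pa{\frac{z|x|^2}{1+z}},\qquad 0<z<1.
\]
\item \emph{(Nelson \cite{Ne})} For $q\ge2$, $\norm{T_{1/\sqrt{q-1}}\,\phi}_q\le\norm{\phi}_2$.
\item \emph{(Concentration)} If $U$ is $L$-Lipschitz and $m$ is a median of $U$, then $\gamma(U<m-Lz)\le e^{-z^2/2}$ for $z\ge0$.
\item \emph{(Borell \cite{Bo}, see also \cite{MN})} For measurable $S\subset\R^d$, let $S^*\subset\R$ be the half-line $(a,\infty)$ with $\gamma(S^*)=\gamma(S)$. Then $\int_BT_\rho\one_S\,d\gamma\le\int_{B^*}T_\rho\one_{S^*}\,d\gamma$ for all measurable $S,B\subset\R^d$.
\end{enumerate}
\end{theorem}

Denote by $\theta^d_{\psi,k}(\rho)$ the best constant $\theta$ in the inequality $E_\psi(T_\rho g)\le\theta E_\psi(g)$ for $g\in\GG_k$ on $\R^d$.

\begin{prop}\label{prop:reduction}
For $t>0$ we have $\theta^1_{\psi,k}(h(t))\le\eta_{\psi,k}(t)\le\theta^d_{\psi,k}(h(t))$.
\end{prop}

\begin{proof}
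Let $\A=e^{-\C t}$ and $h=h(t)$. By Lemma \ref{lem:T}, $T_\A=T_{\A/h}T_h$, so $E_\psi(T_\A g)\le E_\psi(T_hg)$. This is the upper bound.

For the lower bound, choose unit vectors $v,v'$ with $\A v=hv'$ and $\A^T\A v=h^2v$. If $G\in\GG_k$ on $\R$, then $g(x):=G(x\cdot v)$ belongs to $\GG_k$ on $\R^d$, and $T_\A g(x)=(T_hG)(x\cdot v')$. Hence $E_\psi(g)=E_\psi(G)$ and $E_\psi(T_\A g)=E_\psi(T_hG)$.
\end{proof}

\section{The Study of the Optimal Constant}\label{sec:exact}

In this section we prove Theorem \ref{thm:exact}. For admissible $\psi$ put $I_\psi(g):=\int\psi''(g)|\nabla g|^2d\gamma$. The first lemma is the usual Bakry-\'Emery argument (see \cite{BE,AMTU,Ch}), in the form we need.

\begin{lemma}\label{lem:BE}
Let $\psi$ be admissible.
\begin{enumerate}[(i)]
\item If $g\in L^1(\gamma)$ is positive and $C^1$, and $\A$ is invertible with $\norm\A<1$, then $I_\psi(T_\A g)\le\norm\A^2I_\psi(g)$.
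\item If $g\in\GG_1$ and $0<\rho<1$, then
\[
E_\psi(T_\rho g)\le\rho^2E_\psi(g),\qquad I_\psi(T_\rho g)\le\frac{2\rho^2}{1-\rho^2}E_\psi(g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi=1/\psi''$ and assume $I_\psi(g)<\infty$. As $\varphi$ is concave, $\norm{\nabla g}_1^2\le I_\psi(g)\,\varphi(\int g\,d\gamma)<\infty$. Hence $\nabla T_\A g=\A\,T_\A\nabla g$. By the Cauchy-Schwarz and Jensen inequalities,
\[
|T_\A\nabla g|^2\le T_\A\pa{\frac{|\nabla g|^2}{\varphi(g)}}T_\A\varphi(g)\le T_\A\pa{\frac{|\nabla g|^2}{\varphi(g)}}\varphi(T_\A g).
\]
Divide by $\varphi(T_\A g)$ and integrate.

(ii) First let $g$ lie between two positive constants, with any mass $m$. Put $J(r)=E_\psi(T_{\sqrt r}\,g)$ for $0<r<1$. The entropy production identity reads $J'(r)=I_\psi(T_{\sqrt r}\,g)/(2r)$, and this is non-decreasing in $r$ by (i). So $J$ is convex, with $J(0+)=\psi(m)$ and $0\le J\le E_\psi(g)$. Therefore
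\[
J(r)\le rE_\psi(g)+(1-r)\psi(m),\qquad J'(r)\le\frac{E_\psi(g)}{1-r}.
\]
For $g\in\GG_1$, apply this to $g_j=\min(\max(g,1/j),j)$. We have $\psi(g_j)\le\psi(g)$ and $g_j\to g$ in $L^1(\gamma)$. Thus $T_\rho g_j$ and its gradient converge pointwise, and Fatou's lemma concludes the proof.
\end{proof}

To build one-dimensional test functions with prescribed moments, fix bounded functions $\chi_0,\dots,\chi_{k-1}$, supported in $[-1,1]$, with $\int x^i\chi_j\,d\gamma=\delta_{ij}$ for $0\le i,j<k$. Then
\begin{equation}\label{eq:Q}
Q\phi:=\phi-\sum_{j<k}\pa{\int x^j\phi\,d\gamma}\chi_j
\end{equation}
is orthogonal to all polynomials of degree less than $k$.

\begin{lemma}\label{lem:small}
There is $c_\psi>0$ such that $\theta^1_{\psi,k}(\rho)\ge c_\psi\rho^{2k}$ for $0<\rho<1$. If $\psi$ is $C^2$ near $1$, one can take $c_\psi=1$.
\end{lemma}

\begin{proof}
Let $c_\psi$ be the quotient of the lower and upper limits of $\psi(y)/(y-1)^2$ at $y=1$. The bounded functions $\phi_R=Q(H_k\one_{[-R,R]})$ converge in $L^2(\gamma)$ to $QH_k=H_k$ as $R\to\infty$. For small $\epsilon$ we have $1+\epsilon\phi_R\in\GG_k$. Letting $\epsilon\to0$ gives $\theta^1_{\psi,k}(\rho)\ge c_\psi\norm{T_\rho\phi_R}_2^2/\norm{\phi_R}_2^2$, which tends to $c_\psi\rho^{2k}$.
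\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(i) Let $g\in\GG_1$ on $\R^d$, and let $g^*$ be the non-decreasing function on $\R$ with the same distribution under $\gamma$. For $\lambda>0$ put $B=\{T_\rho g>\lambda\}$. Applying Theorem \ref{thm:facts}(iv) to the level sets of $g$, we get
\[
\int(T_\rho g-\lambda)_+d\gamma=\int_B(T_\rho g-\lambda)\,d\gamma\le\int_{B^*}(T_\rho g^*-\lambda)\,d\gamma\le\int(T_\rho g^*-\lambda)_+d\gamma .
\]
Both functions have unit mass, so the same comparison holds for $(\lambda-\,\cdot\,)_+$. By \eqref{eq:rep}, $E_\psi(T_\rho g)\le E_\psi(T_\rho g^*)$, while $E_\psi(g)=E_\psi(g^*)$. Thus $\theta^d_{\psi,1}\le\theta^1_{\psi,1}$, and Proposition \ref{prop:reduction} gives $\eta_{\psi,1}(t)=\theta^1_{\psi,1}(h(t))$.

(ii) Combine Proposition \ref{prop:reduction} with Lemmas \ref{lem:BE}(ii) and \ref{lem:small}.

(iii) The failure of \eqref{eq:adm} at $1$ means that there is $\alpha\in\R$ with
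\[
\delta:=\psi''(1)\alpha^2+\psi'''(1)\alpha+\tfrac18\psi''''(1)<0 .
\]
Let $q_\epsilon(x)=\epsilon x+\alpha\epsilon^2(x^2-1)$. Then $T_\rho q_\epsilon=q_{\rho\epsilon}$. Up to errors $O(\epsilon^6)$, the integrals of $q_\epsilon^2$, $q_\epsilon^3$ and $q_\epsilon^4$ are $\epsilon^2+2\alpha^2\epsilon^4$, $6\alpha\epsilon^4$ and $3\epsilon^4$. Let $u_\epsilon$ be the function $q_\epsilon\one_{\{|x|\le\epsilon^{-1/2}\}}$ minus its mean. Then $\norm{u_\epsilon}_\infty\to0$ and $\norm{u_\epsilon-q_\epsilon}_4=O(\epsilon^5)$. Taylor's formula gives, for each $0<\rho\le1$,
\[
E_\psi(1+T_\rho u_\epsilon)=\tfrac12\psi''(1)\rho^2\epsilon^2+\delta\rho^4\epsilon^4+o(\epsilon^4).
\]
For $\rho<1$ it follows that
\[
E_\psi(1+T_\rho u_\epsilon)-\rho^2E_\psi(1+u_\epsilon)=\delta(\rho^4-\rho^2)\epsilon^4+o(\epsilon^4),
\]
which is positive for small $\epsilon$. Hence $\theta^1_{\psi,1}(\rho)>\rho^2$.
\end{proof}

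\begin{remark}
For data of mass $m$, the natural generating function is $y\mapsto\psi(my)-\psi(m)-m\psi'(m)(y-1)$. Parts (ii) and (iii) therefore show that a $C^4$ generating function with $\psi''>0$ is admissible if and only if the constant $h(t)^2$ is valid for data of every mass.
\end{remark}

\section{Tail Estimates and Rates of Convergence for General Entropies}\label{sec:upper}

The goal of this section is the following estimate for the symmetric semigroup.

\begin{theorem}\label{thm:upper}
Let $0<\beta\le k$, and assume one of the following:
\begin{enumerate}
\item[(I)] $\psi$ satisfies $(G_\beta)$;
\item[(II)] $k\ge3$ and $\psi$ satisfies $(G'_\beta)$.
\end{enumerate}
Then $\theta^d_{\psi,k}(\rho)\le c\rho^{2\beta}$ for $0<\rho<1$. The constant $c$ depends only on $\psi$ and $\beta$ in Case I, and also on $d$ in Case II.
\end{theorem}

Throughout the section, $\lesssim$ hides a constant of this type. Since $\theta^d_{\psi,k}\le1$, we may assume that
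\[
r:=\rho^2\le\tfrac1{32}.
\]
We fix $g\in\GG_k$ with $E:=E_\psi(g)<\infty$, and write $T=T_\rho$ and $u=g-1$.

To treat both cases together, define for $s\ge1$
\[
\Lambda(s):=1\quad\text{in Case I},\qquad \Lambda(s):=\max(1,\log s)\quad\text{in Case II}.
\]
Then \eqref{eq:G} holds whenever $\Lambda(s_2)\le s_1\le s_2$. For $s\ge1$ we have
\begin{align}
\Lambda(s)&\le\Lambda(1/r)+rs,\label{eq:L}\\
\Theta(\sigma)&\lesssim\pa{\frac{\sigma+\Lambda(s)}{s}}^\beta\Theta(s)\qquad(0\le\sigma\le s),\label{eq:Th1}\\
\Theta(s)&\gtrsim s^\beta\Lambda(s)^{-\beta/2}.\label{eq:Th2}
\end{align}
The first follows from $\log(rs)\le rs$. The second is \eqref{eq:G} with $s_1=\max(\sigma,\Lambda(s))$, together with the monotonicity of $\Theta$. For the third, apply \eqref{eq:G} to the pairs $(\Lambda(s),s)$ and $(\Lambda(\Lambda(s)),\Lambda(s))$, and use $1\le\Lambda(\Lambda(s))\le\Lambda(s)^{1/2}$.

We split off the tail of $\psi$,
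\[
\widetilde\psi(y):=\int_{[e^8,\infty)}(y-\lambda)_+\,d\psi'(\lambda).
\]
The difference $\psi-\widetilde\psi$ equals $\psi$ on $[0,e^8]$ and is affine on $[e^8,\infty)$. By convexity and Definition \ref{def:entropy},
\begin{equation}\label{eq:split}
\frac{(y-1)^2}{1+y}\lesssim\psi(y)\lesssim\min\pa{(y-1)^2,|y-1|}+\widetilde\psi(y),\qquad y\ge0.
\end{equation}
We estimate the two terms on the right separately. The moment conditions are used for the first one through the next lemma, which is in the spirit of the level-$k$ inequalities (see \cite[Chapter 9]{OD}).

\begin{lemma}\label{lem:majorant}
Let $l=\lceil\beta\rceil$, $\phi\in L^2(\gamma)$, $a=\norm\phi_2$ and $F=\sum_{j\ge l}\rho^j\phi_j$. There is a function $w\ge4$ with $\int e^{3w/8}d\gamma\lesssim1$ such that, almost everywhere,
\[
|F|\lesssim a\,(rw)^{l/2}e^{rw},\qquad |\phi_j|\lesssim a\,w^{j/2}\quad(0\le j<l).
\]
In Case II one can take $w(x)=4+|x|^2$.
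\end{lemma}

\begin{proof}
We may assume $a>0$.

\emph{Case I.} Nelson's inequality gives $\norm{\phi_j}_q\le a(q-1)^{j/2}$ for $q\ge2$. For $2\le q\le1+1/r$ it also gives
\[
\norm F_q\le\Big\|\sum_{j\ge l}(r(q-1))^{j/2}\phi_j\Big\|_2\le a\,(r(q-1))^{l/2}.
\]
Let $\xi\ge4$. Markov's inequality with the exponent $q=1+\min(\xi,1/r)$ yields
\[
\gamma\pa{|F|>a(r\xi)^{l/2}e^{1+r\xi}}\le e^{-q(1+r\xi)}\le e^{-\xi}.
\]
With the exponent $\xi$ it yields $\gamma(|\phi_j|>ea\xi^{j/2})\le e^{-\xi}$. Let $w(x)$ be the least $\xi\ge4$ such that $|F(x)|\le a(r\xi)^{l/2}e^{1+r\xi}$ and $|\phi_j(x)|\le ea\xi^{j/2}$ for $1\le j<l$. Then $\gamma(w>\xi)\le le^{-\xi}$, which gives the integrability of $e^{3w/8}$. Finally, $|\phi_0|\le a$.

\emph{Case II.} Let $w=4+|x|^2$. We have $\phi_j^2\le\norm{\phi_j}_2^2K_j$. Mehler's identity with $z=1/w$ gives $K_j\lesssim w^j$. With $z=\max(r,1/w)\le\frac14$, it gives
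\[
F^2\le a^2\sum_{j\ge l}r^jK_j\le a^2(r/z)^l\sum_{j\ge0}z^jK_j\lesssim a^2(rw)^le^{rw}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bulk}
We have $X:=\int\min\pa{(Tu)^2,|Tu|}d\gamma\lesssim r^\beta E$.
\end{lemma}

\begin{proof}
Let $\phi=\max(-1,\min(Tu,1))$, and take $l,a,F,w$ from Lemma \ref{lem:majorant}. Then $a^2\le\min(1,X)$. The difference $T\phi-F$ is a polynomial of degree less than $l\le k$, so it is orthogonal to $u$. Hence
\[
X=\int\phi\,Tu\,d\gamma=\int u\,T\phi\,d\gamma=\int uF\,d\gamma .
\]
Put $s_*=\Lambda(1/r)/(24r)$ and divide $\R^d$ into
\[
\Omega_1=\{g\le e^{w/4}\},\quad\Omega_2=\{w/4<\log g\le s_*\},\quad\Omega_3=\{\log g>\max(w/4,s_*)\}.
\]
On $\Omega_2\cup\Omega_3$ we have $g>e$, $|u|\le g$ and $\psi(g)=g\,\Theta(\log g)$.

\emph{The set $\Omega_1$.} Since $2r\le\frac1{16}$, we have $e^{w/4}F^2\lesssim a^2r^le^{3w/8}$. By the Cauchy-Schwarz inequality and \eqref{eq:split},
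\[
\int_{\Omega_1}|uF|\,d\gamma\le\pa{\int\frac{u^2}{1+g}\,d\gamma}^{1/2}\pa{\int2e^{w/4}F^2d\gamma}^{1/2}\lesssim a\,(r^\beta E)^{1/2}.
\]

\emph{The set $\Omega_2$.} Here $3rw\le\Lambda(1/r)/2$. As $(rw)^{l-\beta}\le e^{rw}$, we have $F^2\lesssim a^2r^\beta w^\beta e^{3rw}$. Let $\omega=1$ in Case I and $\omega=w$ in Case II. In both cases $\int\omega g\,d\gamma\lesssim1$, because in Case II the second moments of $g\,d\gamma$ are Gaussian. We claim that on $\Omega_2$
\[
w^\beta e^{3rw}\lesssim\omega\,\Theta(w/4)\le\omega\,\Theta(\log g).
\]
In Case I, $e^{3rw}\le e^{1/2}$ and the claim is \eqref{eq:Th2}. In Case II, either $w\le1/r$ and $e^{3rw}\le e^3$, or $w>1/r$ and $e^{3rw}\le r^{-1/2}\le w^{1/2}$. The claim follows since $w^{\beta-1/2}\lesssim\Theta(w/4)$ by \eqref{eq:Th2}. Consequently
\[
\int_{\Omega_2}|uF|\,d\gamma\le\pa{\int\omega g\,d\gamma}^{1/2}\pa{\int_{\Omega_2}\frac{gF^2}{\omega}\,d\gamma}^{1/2}\lesssim a\,(r^\beta E)^{1/2}.
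\]

\emph{The set $\Omega_3$.} Write $s=\log g$. Then $w<4s$ and $rs\ge\frac1{24}$. Using $|T\phi|\le1$, $a\le1$ and $l-1<\beta$, we find
\[
|F|\le1+\sum_{j<l}\rho^j|\phi_j|\lesssim(rs)^{\beta/2}.
\]
By \eqref{eq:L}, $\Lambda(s)\le25rs$, so \eqref{eq:Th2} gives $r^\beta\Theta(s)\gtrsim(rs)^{\beta/2}$. Thus $|uF|\lesssim r^\beta\psi(g)$ on $\Omega_3$.

Altogether $X\lesssim(Xr^\beta E)^{1/2}+r^\beta E$. As $X\le\norm{u}_1<\infty$, the lemma follows.
\end{proof}

We turn to the tail. Put $L:=\rho/\sqrt{1-r}$, so that $L^2\le2r$. For bounded $\phi$, differentiating the Gaussian kernel gives
\begin{equation}\label{eq:grad}
\nabla T\phi(x)=L\int z\,\phi\pa{\rho x+\sqrt{1-r}\,z}d\gamma(z).
\end{equation}
The next lemma is the key step, and it does not involve $\psi$. It shows that $Tg$ can exceed a level $\lambda$ substantially only through values of $g$ whose logarithm is at least of order $r^{-1}\log\lambda$.

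\begin{lemma}\label{lem:level}
Let $N\ge1$ and $\lambda\ge e^8$, and assume that $b:=\gamma(Tg>\lambda)>0$. Then
\[
\int(Tg-\lambda)_+\,d\gamma\le c_N\int_{\{g>\lambda\}}(g-\lambda)\min\pa{1,\frac{r\log g}{\log(1/b)}}^Nd\gamma,
\]
where $c_N$ depends only on $N$.
\end{lemma}

\begin{proof}
Let $B=\{Tg>\lambda\}$. Then $b\le1/\lambda$ and $0<T\one_B<1$. Write $T\one_B=e^{-U^2/2}$ with $U>0$.

\emph{Step 1: $U$ is $L$-Lipschitz.} This is a known form of the reverse logarithmic Sobolev inequality (see \cite[Chapter 5]{BGL}), and we include the short proof. Let $\bar z$ be the barycentre of $\gamma$ restricted to a set $S$ of positive measure. Jensen's inequality gives
\[
e^{|\bar z|^2}\le\frac1{\gamma(S)}\int_Se^{\bar z\cdot z}d\gamma(z)\le\frac{e^{|\bar z|^2/2}}{\gamma(S)},
\]
so $|\bar z|^2\le2\log(1/\gamma(S))$. Take $S=\{z\mid\rho x+\sqrt{1-r}\,z\in B\}$. Then \eqref{eq:grad} gives $|\nabla\log T\one_B|\le LU$, that is, $|\nabla U|\le L$.

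Let $m$ be a median of $U$ and $Z:=(m-U)_+/L$. By Theorem \ref{thm:facts}(iii),
\begin{equation}\label{eq:Z}
\int e^{Z^2/4}d\gamma\le1+\int_0^\infty\frac z2\,e^{-z^2/4}dz=2 .
\end{equation}
Moreover $b=\int T\one_B\,d\gamma\ge\frac12e^{-m^2/2}$, so
\begin{equation}\label{eq:m}
m^2\ge2\log\frac1{2b}\ge\log\frac1b\ge8.
\end{equation}

\emph{Step 2: the negative part.} By the symmetry of $T$,
\[
\int(Tg-\lambda)_+d\gamma=\int(g-\lambda)_+e^{-U^2/2}d\gamma-\int(\lambda-g)_+e^{-U^2/2}d\gamma .
\]
Since $\gamma(g>\lambda/2)\le\frac14$, the set $\{g\le\lambda/2,\ U\le m\}$ has measure at least $\frac14$. Therefore
\begin{equation}\label{eq:neg}
\int(\lambda-g)_+e^{-U^2/2}d\gamma\ge\frac\lambda8\,e^{-m^2/2}.
\end{equation}

\emph{Step 3: the positive part.} On $\{g>\lambda\}$ put $\tau=r\log g$. Divide this set into
\[
S_1=\{\tau\le m^{-2}\},\qquad S_2=\{m^{-2}<\tau\le m^2/64,\ U<m/2\},
\]
and the remainder $S_3$.

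On $S_1$ we use $e^{-U^2/2}\le e^{-m^2/2}e^{mLZ}$ and $m^2L^2\le2/\log g\le2$. If $Z^2\le8\log g$, then $mLZ\le4$. Otherwise $g\le e^{Z^2/8}$ and $mLZ\le\sqrt2\,Z\le4+Z^2/8$. In both cases $ge^{mLZ}\le e^4(g+e^{Z^2/4})$, and \eqref{eq:Z} gives
\[
\int_{S_1}g\,e^{-U^2/2}d\gamma\le3e^4e^{-m^2/2}.
\]

On $S_2$ we have $Z>m/(2L)$, so $Z^2/8\ge m^2/(64r)$. The right-hand side is at least $\log g$, and it is at least $m^2/2$ because $r\le\frac1{32}$. Hence $g\le e^{Z^2/8}\le e^{Z^2/4}e^{-m^2/2}$, and
\[
\int_{S_2}g\,e^{-U^2/2}d\gamma\le2e^{-m^2/2}.
\]
As $3e^4+2<e^8/8$, the contributions of $S_1$ and $S_2$ are cancelled by \eqref{eq:neg}.

On $S_3$ there are two possibilities. If $\tau>m^2/64$, then $e^{-U^2/2}\le1\le64^N\min(1,\tau/m^2)^N$. Otherwise $\tau>m^{-2}$ and $U\ge m/2$, so
\[
e^{-U^2/2}\le e^{-m^2/8}\le c_Nm^{-4N}\le c_N\min(1,\tau/m^2)^N .
\]
In view of \eqref{eq:m}, the proof is complete.
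\end{proof}

\begin{lemma}\label{lem:tail}
We have $\int\widetilde\psi(Tg)\,d\gamma\lesssim r^\beta E$.
\end{lemma}

\begin{proof}
Let $\lambda\ge e^8$ and $b=\gamma(Tg>\lambda)>0$. We first show that
\begin{equation}\label{eq:b}
\log(1/b)\gtrsim\log\lambda+\Lambda(1/r).
\end{equation}
In Case I this follows from $b\le1/\lambda$. In Case II, let $\phi=\operatorname{sign}(Tu)$. By \eqref{eq:grad}, $T\phi$ is $L$-Lipschitz. Since $\int u\,d\gamma=0$ and $\int|x|^2g\,d\gamma=d$,
\[
b\le\norm{Tu}_1=\int u\,(T\phi-T\phi(0))\,d\gamma\le L\int(g+1)|x|\,d\gamma\le\sqrt{8dr}.
\]
Together with $b\le1/\lambda\le e^{-8}$, this proves \eqref{eq:b}.

Now apply Lemma \ref{lem:level} with $N=\beta+1$ and integrate with respect to $d\psi'(\lambda)$. We obtain $\int\widetilde\psi(Tg)\,d\gamma\lesssim\int_{\{g>e^8\}}\Xi(g)\,d\gamma$, where for $y=e^s>e^8$
\[
\Xi(y):=\int_{[e^8,\infty)}(y-\lambda)_+\min\pa{1,\frac{rs}{\log\lambda+\Lambda(1/r)}}^{\beta+1}d\psi'(\lambda).
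\]
It remains to show that $\Xi(y)\lesssim r^\beta\psi(y)$.

For every $\sigma\ge1$ we have
\begin{equation}\label{eq:block}
\int_{\{8\le\log\lambda\le\sigma\}}(y-\lambda)_+\,d\psi'(\lambda)\lesssim\pa{\frac{\sigma+\Lambda(s)}{s}}^\beta\psi(y).
\end{equation}
Indeed, if $2\sigma>s$, it suffices that the integral is at most $\psi(y)$ by \eqref{eq:rep}. If $2\sigma\le s$, convexity bounds the integral by
\[
y\,\psi'(e^\sigma+)\le y\,e^{-\sigma}\psi(2e^\sigma)\le2y\,\Theta(2\sigma),
\]
and \eqref{eq:Th1} applies.

Put $\sigma_*=rs+\Lambda(1/r)$, so that $\Lambda(s)\le\sigma_*$ by \eqref{eq:L}. Divide the range of $\lambda$ into $J_0=\{\log\lambda\le\sigma_*\}$ and $J_j=\{2^{j-1}\sigma_*<\log\lambda\le2^j\sigma_*\}$ for $j\ge1$. For every $j\ge0$, the minimum in $\Xi$ is at most $2^{1-j}rs/\sigma_*$ on $J_j$. By \eqref{eq:block},
\[
\Xi(y)\lesssim\sum_{j\ge0}\pa{\frac{rs}{2^j\sigma_*}}^{\beta+1}\pa{\frac{2^j\sigma_*}{s}}^\beta\psi(y)=2r^\beta\,\frac{rs}{\sigma_*}\,\psi(y)\le2r^\beta\psi(y).\qedhere
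\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply the upper bound in \eqref{eq:split} to $y=Tg=1+Tu$, integrate, and use Lemmas \ref{lem:bulk} and \ref{lem:tail}.
\end{proof}

\section{Necessity of the Growth Conditions}\label{sec:lower}

The obstruction to fast decay comes from mass that starts far from the origin. In this section we work on $\R$, and $\Phi$ denotes the standard normal distribution function.

\begin{lemma}\label{lem:far}
Let $\psi$ be a generating function and $k\in\N$. For large $R$ put $\epsilon=R^{-2k}$. There are $G\in\GG_k$ and a number $s_R=(1+o(1))R^2/2$ such that, as $R\to\infty$,
\begin{equation}\label{eq:far1}
0<E_\psi(G)\le(1+o(1))\,\epsilon\,\Theta(s_R).
\end{equation}
Moreover, for all $0<\rho<1$ and $0<\vartheta\le1$,
\begin{equation}\label{eq:far2}
E_\psi(T_\rho G)\ge\epsilon\,\Phi\big((1-\vartheta)\rho R\big)\,\Theta\pa{\tfrac12\vartheta^2\rho^2R^2-\log\tfrac2\epsilon}
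\end{equation}
whenever the argument of $\Theta$ is positive. If $k\le2$, the same holds with $\epsilon=1$ and a constant in place of $1+o(1)$ in \eqref{eq:far1}.
\end{lemma}

\begin{proof}
Let $S=\{R<|x|<R+1\}$, $s_R=-\log\gamma(S)$ and $G_R=\one_S/\gamma(S)$. With $Q$ from \eqref{eq:Q}, put $G=1+\epsilon QG_R$. The function $G-1-\epsilon G_R$ is supported in $[-1,1]$ and is $O(\epsilon R^{k-1})=o(1)$ there. So for large $R$ we have $G\ge\epsilon G_R$ and $G\in\GG_k$. Since $\gamma(S)=o(\epsilon)$ and $1+\epsilon/\gamma(S)\le e^{s_R}$,
\[
E_\psi(G)\le O(\epsilon^2R^{2k-2})+\gamma(S)\,\psi\pa{1+\frac\epsilon{\gamma(S)}}\le O(\epsilon R^{-2})+(\epsilon+\gamma(S))\,\Theta(s_R).
\]
This is \eqref{eq:far1}. If $k\le2$ we may instead take $\epsilon=1$ and $G=G_R$, which is even and thus lies in $\GG_2$. Then $E_\psi(G)\le\psi(0)+\Theta(s_R)$, which is at most a constant times $\Theta(s_R)$.

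Let $B=\{|x|>\vartheta\rho R\}$, so that $\gamma(B)\le e^{-\vartheta^2\rho^2R^2/2}$. The measure $T_\rho G_R\,d\gamma$ is the law of $\rho Y+\sqrt{1-\rho^2}\,V$, where $|Y|>R$ and $V$ is an independent standard Gaussian. Hence
\[
M:=\int_BT_\rho G\,d\gamma\ge\epsilon\,\Phi\big((1-\vartheta)\rho R\big)\ge\frac\epsilon2 .
\]
Jensen's inequality on $B$ gives
\[
E_\psi(T_\rho G)\ge\gamma(B)\,\psi\pa{\frac M{\gamma(B)}}=M\,\Theta\pa{\log\frac M{\gamma(B)}},
\]
and \eqref{eq:far2} follows from the monotonicity of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (b)$\Rightarrow$(a) and the last assertion follow from Theorem \ref{thm:upper}, Proposition \ref{prop:reduction} and \eqref{eq:h}.

Assume (a). Since $h$ takes every value in $(0,1)$, Proposition \ref{prop:reduction} and \eqref{eq:h} give $\theta^1_{\psi,k}(\rho)\le c'\rho^{2\beta}$ for all $0<\rho<1$. Lemma \ref{lem:small} then forces $\beta\le k$.

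Let $1\le s_1\le s_2$, with $s_2\le e^{s_1}$ if $k\ge3$. If $s_2/s_1$ is bounded by a fixed constant, \eqref{eq:G} follows from the monotonicity of $\Theta$. We may therefore assume that $s_2$ is large and that
\[
\rho^2:=(2k+4)\frac{s_1}{s_2}<1 .
\]
Apply Lemma \ref{lem:far} with $R=\sqrt{s_2}$ and $\vartheta=1$. Take $\epsilon=1$ if $k\le2$, and $\epsilon=s_2^{-k}$ if $k\ge3$. In both cases $\log(2/\epsilon)\le(k+1)s_1$, so the argument of $\Theta$ in \eqref{eq:far2} is at least $s_1$. Also $s_R\le s_2$. Thus
\[
\frac\epsilon2\,\Theta(s_1)\le E_\psi(T_\rho G)\le c'\rho^{2\beta}E_\psi(G)\le c''\pa{\frac{s_1}{s_2}}^\beta\epsilon\,\Theta(s_2),
\]
which is \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:p}]
Let $\rho=h(t)$, and recall that $\eta_{\psi,k}(t)\geq\theta^1_{\psi,k}(\rho)$. For fixed $\vartheta<1$, Lemma \ref{lem:far} gives
\begin{equation}\label{eq:limsup}
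\eta_{\psi,k}(t)\ge\limsup_{R\to\infty}\frac{\Theta\pa{\frac12\vartheta^2\rho^2R^2-\log(2R^{2k})}}{\Theta(s_R)}.
\end{equation}

(i) For $p<1$ we have $\Theta(s)\to1/(1-p)$, so the right-hand side of \eqref{eq:limsup} is $1$. The reverse inequality is in Lemma \ref{lem:T}.

(ii) For $p=1$ we have $\Theta(s)=s-1+e^{-s}$, so the right-hand side is $\vartheta^2\rho^2$. Let $\vartheta\to1$. The reverse inequality is Theorem \ref{thm:exact}(ii).

(iii) For $p>1$ we have $\Theta(s)\asymp e^{(p-1)s}$ on $[1,\infty)$, so $(G_k)$ holds. The two bounds follow from Theorem \ref{thm:main} and Lemma \ref{lem:small}. Inequality \eqref{eq:adm} at $y=1$ reads $(p-1)(p-2)\le0$, so the last claim follows from Theorem \ref{thm:exact}.

(iv) Here $\Theta(s)\asymp s^\alpha$ on $[1,\infty)$, so $(G_\beta)$ holds for $\beta=\min(\alpha,k)$. This gives the upper bound. Lower bounds of order $\rho^{2k}$ and $\rho^{2\alpha}$ come from Lemma \ref{lem:small} and \eqref{eq:limsup}.
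\end{proof}

\section{Decay of the Fisher Information}\label{sec:fisher}

For admissible $\psi$, write $I_\psi(f|f_\infty):=I_\psi(f/f_\infty)$. The entropy production of \eqref{eq:FP} is the same integral with $\nabla g^T\D\nabla g$ in place of $|\nabla g|^2$, so it is at most $\norm\D\,I_\psi(f|f_\infty)$. Decay of the order \eqref{eq:h}, with $\bar n$ in place of $n$, was shown for $1<p\le2$ in \cite{AEW18}. The optimal constant for $p=2$ was found in \cite{AEW23}. The same constant is optimal for every admissible entropy.

\begin{theorem}\label{thm:fisher}
Assume Conditions (A)-(C), let $\psi$ be admissible, and let $t>0$. If $f_0\in\PP_1$ is positive and $C^1$, then
\[
I_\psi(f(t)|f_\infty)\le h(t)^2\,I_\psi(f_0|f_\infty),
\]
and the constant is optimal. For every $f_0\in\PP_1$,
\[
I_\psi(f(t)|f_\infty)\le\frac{2h(t)^2}{1-h(t)^2}\,e_\psi(f_0|f_\infty).
\]
\end{theorem}

\begin{proof}
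Let $\A=e^{-\C t}$ and $h=h(t)$. The first inequality is Lemma \ref{lem:BE}(i). To see that it is optimal, take $v$ as in the proof of Proposition \ref{prop:reduction}, and let $f_0/f_\infty=1+\epsilon\phi(x\cdot v)$ with $\phi(x)=R\sin(x/R)$. As $\epsilon\to0$, the quotient of the two Fisher informations tends to $h^2\norm{T_h\phi'}_2^2/\norm{\phi'}_2^2$. This tends to $h^2$ as $R\to\infty$.

For the second inequality let $h<\rho<1$ and write $T_\A=T_{\A/\rho}T_\rho$. The two parts of Lemma \ref{lem:BE} give
\[
I_\psi(T_\A g)\le\frac{h^2}{\rho^2}\,I_\psi(T_\rho g)\le\frac{2h^2}{1-\rho^2}\,E_\psi(g).
\]
Letting $\rho\to h$ concludes the proof.
\end{proof}

\end{document}
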